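\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,physics}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\sect}[1]{\emph{#1}.\textemdash}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ex}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Ancilla Cost of a Fast Quantum Fanout Gate with Power-Law Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interactions that decay as $1/r^\alpha$ can speed up the unbounded fanout gate, but the known fast protocols need about one clean ancilla per target.
We determine how the gate time depends on the number $k$ of clean ancillas in a $D$-dimensional lattice of $N$ qubits.
For $D\le\alpha\le 2D$, we give a deterministic protocol that is accurate on every input and runs in time $[N/(k+1)]^{(\alpha-D)/D}N^{o(1)}$.
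For $\alpha\le D$, it runs in subpolynomial time with no ancillas.
We then prove that the exponent is optimal for every $k$ when $D<\alpha\le D+1$, wherever the ancillas are placed and even if they are supplied in an entangled state.
The proof rests on a new light cone for purity, which is derived from strong subadditivity and remains useful when polynomially many qubits are clean.
As a corollary, for $D<\alpha\le2D$, fanout in subpolynomial time is possible if and only if $k=N^{1-o(1)}$.
\end{abstract}

\maketitle

A quantum computer must budget both its running time and its supply of initialized qubits, and fast gates often save the first by spending the second.
The unbounded fanout gate, $\ket{x}\ket{y_1}\cdots\ket{y_n}\mapsto\ket{x}\ket{y_1\oplus x}\cdots\ket{y_n\oplus x}$, is an important example.
With ancillas, it brings counting, arithmetic and the approximate quantum Fourier transform down to constant depth~\cite{Hoyer}.
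Nearest-neighbor circuits in $D$ dimensions, however, need depth $\Theta(n^{1/D})$ to realize it~\cite{Rosenbaum}.

Power-law interactions can do much better.
Guo \emph{et al.}~\cite{Guo} attached one clean ancilla to each data qubit and broadcast the control into a Greenberger--Horne--Zeilinger (GHZ) state of the ancillas~\cite{Eldredge}.
This gives fanout in constant time for $\alpha<D$ and in logarithmic time for $\alpha=D$.
Faster broadcasts have since been found.
They take polylogarithmic time for $D<\alpha<2D$ and subpolynomial time at $\alpha=2D$~\cite{TranGHZ}, and a time that decreases with $n$ for $\alpha<D$~\cite{Yin,ShouGHZ}.
These results essentially saturate the Lieb-Robinson bounds~\cite{TranLR,ShouGHZ}, but they all use $\Omega(n)$ clean ancillas.

Much less is known when clean qubits are scarce.
If there are none, fanout obeys the Frobenius light cone~\cite{Guo,Hierarchy}.
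Its exponent
\begin{equation}
\beta=\min\{\alpha-D,1\}
\end{equation}
was established for $\alpha>D$ by Chen and Lucas in one dimension~\cite{ChenLucas} and by Shou \emph{et al.}\ in all dimensions~\cite{ShouFrob}.
The protocols that saturate it spread an operator rather than implement a prescribed gate.
Upadhyaya \emph{et al.}\ studied the intermediate regime for state transfer~\cite{Robust,Thermal}.
On a chain of length $L$ with $k$ initialized qubits, they obtained $t=\Omega(L^{\alpha-3/2}/\sqrt k)$ for $3/2<\alpha<5/2$, with a polynomial gap to their protocol~\cite{Robust}.

In this Letter, we show that the optimal time for fanout on a cube of $N$ qubits, $k\le N/2$ of which are clean ancillas, is
\begin{equation}\label{eq:main}
t_{\rm FO}=\Big(\frac{N}{k+1}\Big)^{(\alpha-D)/D}N^{o(1)},\qquad D<\alpha\le D+1 .
\end{equation}
The upper bound holds throughout $D\le\alpha\le2D$.
For comparison, running the broadcast of Ref.~\cite{TranGHZ} on a sublattice of $k$ ancillas gives the exponent $\alpha/D$, so we gain a factor $N/k$.
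The gain comes from putting the data qubits to work: a few clean qubits can give $v$ unknown spins a magnetization of order $\sqrt v$.
The lower bound shows that no better use of the ancillas exists.

We consider qubits on a finite set $\Lambda\subset\mathbb Z^D$ with $|\Lambda|=N$.
They evolve, without measurements or resets, under a piecewise continuous Hamiltonian $\sum_ih_i(t)+\sum_{i<j}h_{ij}(t)$ with $\|h_{ij}\|\le r_{ij}^{-\alpha}$ and unrestricted on-site terms.
A protocol has error $\varepsilon$ if, for every pure state of the data and with the ancillas in $\ket{0}$, its output is within $\varepsilon$ in norm of the ideal output with the ancillas restored.
Errors add under composition.
The letters $C,c$ denote positive constants that may depend on $D$ and $\alpha$, and $\Ot$ hides powers of $\log N$.

\sect{Protocol for fast fanout using few ancillas}We build fanout on large cubes from fanout on smaller ones, in the recursive spirit of Ref.~\cite{TranGHZ}.
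Throughout this section, $\delta$ is a fixed inverse power of $N$.

Suppose a block of qubits admits fanout from one qubit $p$, its \emph{root}, in time $F\ge1$.
Conjugating $\exp(i\sum_j\theta_jZ_j)$ by this fanout gives $\exp(iZ_p\sum_j\theta_jZ_j)$.
With single-qubit gates, we obtain any product of single-qubit unitaries controlled by $p$.
This includes the gates needed to swap $p$ with another qubit, so any qubit can be the control.
We call such controlled products \emph{star gates}.
Every star gate, and hence every two-qubit gate in the block, takes time $\Oo(F)$.

To couple two blocks, we use their magnetizations.
A \emph{meter} for a block is a list of $\Ot(1)$ operators
\begin{equation}
M_j=W_j^\dagger\Big(\sum_{i\in I}Z_i\Big)W_j ,
\end{equation}
where $I$ is a set of non-root qubits and each $W_j$ consists of $\Ot(1)$ star gates that do not involve the root.
The $M_j$ need not commute.
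Let $\Pi_j$ be the spectral projector of $M_j$ onto $[\mu/2,4\mu]$.
The meter has \emph{strength} $\mu$ on a subspace $\mathcal K$ of the non-root qubits if every $M_j$ preserves $\mathcal K$ and $\sum_j\Pi_j\ge1/2$ on $\mathcal K$.

\begin{lemma}\label{lem:gate}
Let two disjoint blocks have roots $p,q$, fanout time $F$, and meters of strength $\mu$ on $\mathcal K,\mathcal K'$.
Suppose their union has diameter at most $R$.
Then a \textsc{CNot} between $p$ and $q$ can be implemented on $\mathcal K\otimes\mathcal K'$, with error $\Oo(\delta)$, in time $\Ot(F+R^\alpha/\mu^2)$.
\end{lemma}

\begin{proof}
List the operators $M_jM'_{j'}/(16\mu^2)$ as $m_1,\dots,m_P$, where $P=\Ot(1)$.
An Ising coupling of strength $\pm R^{-\alpha}$ between $I$ and $I'$, conjugated by $W_j\otimes W'_{j'}$, implements $e^{\pm im_l/2}$ with interaction time $R^\alpha/(32\mu^2)$.
Conjugating the Ising step by the star gate that flips $I$ multiplies its generator by $Z_p$, and likewise for $I'$ and $Z_q$.
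Two such steps therefore implement
\begin{equation}
G_l=\exp\big(i\ketbra{1}_pZ_q\,m_l\big)
\end{equation}
in time $\Ot(F+R^\alpha/\mu^2)$.
On the range of $\Pi_j\otimes\Pi'_{j'}$, the corresponding $m_l$ lies in $[1/64,1]$.
Hence, on $\mathcal K\otimes\mathcal K'$,
\begin{equation}\label{eq:gap}
\sum_l\sin^2m_l\ge\tfrac14\sin^2\tfrac1{64}=:c_0 .
\end{equation}

Define $V=\prod_lG_le^{i\eta X_q}G_l^\dagger e^{-i\eta X_q}$.
If $p$ is in $\ket0$, then $V$ is the identity.
If $p$ is in $\ket1$, then
\begin{equation}
\bra1_qV\ket0_q=i\eta\sum_l\big(e^{-2im_l}-1\big)+\Oo(P^2\eta^2).
\end{equation}
The Hermitian part of the sum is at most $-2c_0$ by Eq.~\eqref{eq:gap}.
For $\eta=c/P^2$, every singular value of this block of $V$ is thus at least $\gamma=c_0\eta$.

We now apply fixed-point amplitude amplification~\cite{YLC}.
It provides an alternating word $S$ in $V$ and $V^\dagger$, beginning and ending with $V$ and interleaved with fixed $Z_q$ rotations, of length $\Oo(\gamma^{-1}\log\delta^{-1})$.
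For every $2\times2$ unitary with $|\mel{1}{V}{0}|\ge\gamma$, this word satisfies $|\mel{1}{S}{0}|^2\ge1-\delta^2$.
By the cosine-sine decomposition, our $V$ is a direct sum of such matrices, up to unitaries on either side that commute with $Z_q$ (see also Ref.~\cite{QSVT}).
Hence $SZ_qS^\dagger=-Z_q+\Oo(\delta)$ when $p$ is in $\ket1$, while $S$ commutes with $Z_q$ when $p$ is in $\ket0$.
It follows that $Se^{i\pi Z_q/4}S^\dagger e^{-i\pi Z_q/4}$ is a controlled $-iZ_q$ up to $\Oo(\delta)$.
Single-qubit gates turn it into a \textsc{CNot}.
\end{proof}

A typical configuration of $v$ spins has magnetization of order $\sqrt v$, an enhancement also behind the operator-spreading protocol of Ref.~\cite{ChenLucas}.
We need this magnitude on every input.
To make the contributions of many blocks add, we also need a definite sign.

\begin{lemma}\label{lem:meter}
There is $k_1=\Ot(1)$ such that the following hold.

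(i) A block of $v\ge k_1$ qubits has a meter of strength $\Theta(\sqrt v)$ on its whole Hilbert space.

(ii) Given a set $I$ of $v$ qubits and $k_1$ clean ancillas, a circuit of $\Ot(1)$ star gates maps every state of $I$ to within $\delta$ of the subspace where $\sum_{i\in I}Z_i\in[\sqrt v/2,4\sqrt v]$.
\end{lemma}

\begin{proof}
Let $r=\lceil3\log_2N\rceil+2$.
Choose vectors $g_i\in\mathbb F_2^r$, one for each $i\in I$, with last coordinate $1$ and with any four linearly independent.
A greedy choice works, since each new vector must avoid at most $N^3$ sums of earlier ones.
For $z\in\{\pm1\}^I$, put $f_z(s)=\sum_iz_i(-1)^{g_i\cdot s}$.
For uniform $s\in\mathbb F_2^r$, this variable is symmetric, with $\Ex f_z^2=|I|$ and $\Ex f_z^4\le3|I|^2$.
Call $s$ \emph{good} for $z$ if $f_z(s)/\sqrt{|I|}\in[1/2,4]$.
By the Paley-Zygmund and Markov inequalities, the fraction of good $s$ is at least $\frac12(\frac3{16}-\frac3{256})>\frac1{12}$ for every $z$.

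(ii) Prepare $\Oo(\log\delta^{-1})$ registers $s$ in uniform superposition.
For each in turn, flip the spins with $g_i\cdot s=1$, which takes $r$ star gates.
Compute the Hamming weight of $I$, record whether $s$ is good, and undo the weight computation and the flips.
The weight is obtained exactly by phase estimation on a product of $Z$ rotations, whose controlled powers are star gates~\cite{Hoyer}.
Finally, copy the first good $s$ to a fresh register and flip the spins according to it.
For each $z$, the probability that no register is good is at most $\delta^2$.
The test is controlled on $z$, so the same bound holds for superpositions.

(i) Without clean qubits, we draw $s$ from an unknown state by combining an uncertainty relation with a randomness extractor, an idea of Refs.~\cite{Indyk,FHS}.
Set aside the root and a register of $r^4$ qubits, and let $I$ be the rest.
Trevisan's extractor~\cite{Trevisan,RRV}, instantiated with a linear code, gives $\mathrm{poly}(r)$ linear maps $E_y:\mathbb F_2^{r^4}\to\mathbb F_2^r$ with the following property.
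If $x$ is uniform on a set of size at least $2^{r^2}$ and $y$ is uniform, then $E_yx$ is within $1/24$ of uniform in total variation.
Consequently, for each $z$, the set $\mathcal B_z$ of those $x$ for which no $E_yx$ is good has fewer than $2^{r^2}$ elements.

Let $W_y$ flip spin $i$ when $g_i\cdot E_yx=1$, where $x$ is the value of the register.
By linearity, $W_y$ is a product of $r^4$ star gates.
Our meter consists of the resulting operators $M_y$ and their conjugates by Hadamard gates on the register.
All of them conserve $z$, so we fix $z$.
Let $\Pi^Z$ and $\Pi^X$ project onto $\mathcal B_z$ in the two bases of the register.
Then $\|\Pi^Z\Pi^X\|\le|\mathcal B_z|2^{-r^4/2}\le1/2$.
Taking $\mu=\sqrt{|I|}$, we conclude that
\begin{equation}
\sum_j\Pi_j\ge2-\Pi^Z-\Pi^X\ge1-\|\Pi^Z\Pi^X\|\ge\tfrac12 .\qedhere
\end{equation}
\end{proof}

Now let $\Lambda$ be a cube whose side $L$ is a power of two, and let $k_0=k_1\lceil\log_2N\rceil$.
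We divide $\Lambda$ into identical \emph{cells} of side $\ell_c$ with $k_0$ ancillas each.
Here $\ell_c$ is the smallest power of two with $k_0N/\ell_c^D\le k$.
If $k<k_0$, we set $\ell_c=L$ and use no ancillas.
In both cases $\ell_c^D=\Ot(N/(k+1))$.
Unused ancillas are treated as data.

Algorithm~\ref{alg} merges $K^D$ blocks of side $\ell$, with roots $p_0,p_1,\dots$, into one of side $K\ell$.
It uses the standard conjugation of a \textsc{CNot} by a copying tree~\cite{Fang}.
Let $\mathcal T$ be a doubling tree of \textsc{CNot} gates from $p_1$ to $p_2,p_3,\dots$, followed by fanout within every block other than block $0$.
Then $\mathcal T$ is linear over $\mathbb F_2$ and maps a single $1$ at $p_1$ to the all-ones string on those blocks.
Adding the control bit at $p_1$ between $\mathcal T^{-1}$ and $\mathcal T$ therefore adds it to all of their data qubits.

\begin{algorithm}[H]
\caption{Fanout on $K^D$ blocks of side $\ell$}\label{alg}
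\begin{algorithmic}[1]
\State Apply $\mathcal T^{-1}$, then \textsc{CNot}$(p_0\to p_1)$, then $\mathcal T$
\State Apply fanout within block $0$
\Statex Each \textsc{CNot} between roots is performed as follows:
\If{$\ell<\ell_c$}
\State Use Lemma~\ref{lem:gate} with the meters of Lemma~\ref{lem:meter}(i)
\Else
\State Apply Lemma~\ref{lem:meter}(ii) in every cell of both blocks
\State Use Lemma~\ref{lem:gate} with the two total magnetizations
\State Undo the circuits of Lemma~\ref{lem:meter}(ii)
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:up}
Let $0\le k\le N/2$ and let $\varepsilon$ be any fixed inverse power of $N$.
For the layout above, fanout on the $N-k$ data qubits can be implemented with error $\varepsilon$ in time
\begin{equation}
e^{\Oo(\sqrt{\log N\log\log N})}\times
\begin{cases}
1,&\alpha\le D,\\[2pt]
\big(\frac N{k+1}\big)^{(\alpha-D)/D},&D\le\alpha\le2D,\\[2pt]
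L^{\alpha-2D}\frac N{k+1},&\alpha\ge2D.
\end{cases}
\end{equation}
No ancillas are needed in the first case.
\end{theorem}

\begin{proof}
Let $F(\ell)$ be a nondecreasing bound on the time used for a block of side $\ell$.
For $\ell\le\ell_c$, the fanout acts on all qubits of the block and treats ancillas like data.
For $\ell>\ell_c$, it acts on the data.
We start from the smallest blocks with $\ell^D\ge k_1$, where direct coupling takes time $\Oo(\ell^\alpha)=\Ot(1)$.

For $\ell<\ell_c$, Lemma~\ref{lem:meter}(i) gives $\mu_\ell^2=\Theta(\ell^D)$.
For $\ell\ge\ell_c$, we apply Lemma~\ref{lem:meter}(ii) to the $v=\Theta(\ell_c^D)$ non-root data qubits of each cell.
This takes time $\Ot(F(\ell_c))$.
Each level of the recursion has its own $k_1$ ancillas per cell, so lower-level calls find theirs clean.
The cell magnetizations are all positive.
Their sum is therefore a one-element meter of strength $(\ell/\ell_c)^D\sqrt v$ on the prepared subspace, and $\mu_\ell^2=\Theta(\ell^{2D}/\ell_c^D)$.
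The ideal gate of Lemma~\ref{lem:gate} acts only on the roots, so the preparation can be undone afterwards.

Algorithm~\ref{alg} has $\Oo(\log N)$ layers, each acting on disjoint blocks or disjoint pairs of blocks. Hence
\begin{equation}\label{eq:rec}
F(K\ell)=\Ot\big(F(\ell)+K^\alpha\ell^\alpha/\mu_\ell^2\big).
\end{equation}
Take $K$ to be a power of two with $\log K=\Theta(\sqrt{\log N\log\log N})$, using a smaller ratio when needed to land on $\ell_c$ and $L$.
There are $\Oo(\sqrt{\log N/\log\log N})$ levels, so
\begin{equation}
F(L)\le e^{\Oo(\sqrt{\log N\log\log N})}\Big(1+\max_\ell\frac{\ell^\alpha}{\mu_\ell^2}\Big).
\end{equation}
The maximum is $\Oo(1)$, $\Oo(\ell_c^{\alpha-D})$ and $\Oo(L^{\alpha-2D}\ell_c^D)$ in the three cases.
For $\alpha\le D$, we may take $\ell_c=L$.
The two lemmas are invoked $N^{1+o(1)}$ times in total, so $\delta=c\varepsilon/N^2$ suffices.
A final star gate accommodates any position of the control.
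\end{proof}

\sect{Lower bounds on the time required for fanout with few ancillas}The usual tools lose track of the number of clean qubits.
Lieb-Robinson bounds allow every qubit to be clean, while transferring a Frobenius bound to $k$ clean qubits costs a factor $2^{k/2}$.
We instead follow the purity itself, whose slow transport was also used to bound the shift unitary in one dimension~\cite{Shift}.
The idea is that fanout must correlate every target with the control, and most targets start far from every clean qubit.

From here on, $\alpha>D$.
We measure distance in the maximum norm, which only weakens the constraint on $h_{ij}$, and write $\mathcal N(o,r)$ for the sites of $\Lambda$ within distance $r$ of $o$.
For a state $\rho$ and a set $A\subset\Lambda$ with complement $\bar A$, define
\begin{align}
w(A)&=|A|\ln2-S(\rho)+S(\rho_{\bar A}),\\
\nu(A)&=|A|\ln2-S(\rho_A).
\end{align}
Both are nonnegative and increase with $A$, and $\nu$ is superadditive on disjoint sets.
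The value $w(\Lambda)=\nu(\Lambda)$ is conserved.
For $B\subset\bar A$, the increment $w(B|A):=w(A\cup B)-w(A)$ is a relative entropy,
\begin{equation}\label{eq:relent}
w(B|A)=\mathcal D\big(\rho_{\bar A}\,\big\|\,2^{-|B|}\mathbb I_B\otimes\rho_{\bar A\setminus B}\big)\le2|B|\ln2 .
\end{equation}
By strong subadditivity, $w(B|A)$ decreases as $A$ grows.
Telescoping then gives, for disjoint sets $B_1,B_2,\dots\subset A$,
\begin{equation}\label{eq:sub}
\sum_jw(B_j|A\setminus B_j)\le w(A)-w\Big(A\setminus\bigcup_jB_j\Big).
\end{equation}

The derivative $\dot w(A)=\dot S(\rho_{\bar A})$ is a sum of contributions from the Pauli terms that couple $A$ to $\bar A$.
The next lemma bounds them.
It resembles the small incremental entangling theorem~\cite{SIE}.
However, it involves the Frobenius norm of the coupling, and it becomes small when there is little purity on either side.

\begin{lemma}\label{lem:flux}
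Let $\rho$ have full rank, $i\in A$ and $B\subset\bar A$.
Let $h=\sum_{j\in B}J_j\sigma_j$, where each $\sigma_j$ is a Pauli operator on site $j$, and put $g^2=\sum_jJ_j^2$.
Let $w_i=w(\{i\}|A\setminus\{i\})$, $\lambda\ge1$ and $\delta=e^{-\lambda}$.
The contribution $\Gamma$ of a term $\sigma_ih$ to $\dot w(A)$ satisfies
\begin{align}
|\Gamma|&\le C\lambda g\sqrt{(w_i+\delta)\,(w(B|A)+\delta)},\label{eq:near}\\
|\Gamma|&\le Cg\sqrt{\lambda\,(w_i+\delta)\,(1+\nu(B))}.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
Put $\omega=\rho_{\bar A}$, with eigenvalues $s_x$, and $\Delta=\Tr_i(\sigma_i\rho_{\bar A\cup i})$.
Then $\omega\pm\Delta>0$ and $\Gamma=i\Tr(\Delta[\ln\omega,h])$.
In the eigenbasis of $\omega$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\Gamma|^2\le\big\|[h,\sqrt\omega]\big\|_2^2\sum_{x,y}|\Delta_{xy}|^2\Big(\frac{\ln s_x-\ln s_y}{\sqrt{s_x}-\sqrt{s_y}}\Big)^2,
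\end{equation}
where $\|\cdot\|_2$ is the unnormalized Hilbert-Schmidt norm and the ratios are extended by continuity.

We first bound the sum.
Let $\omega_\theta=\omega+\theta\Delta$ and $f(\theta)=\Tr\omega_\theta\ln\omega_\theta$.
Dephasing qubit $i$ in the eigenbasis of $\sigma_i$ and using data processing in Eq.~\eqref{eq:relent}, we find $w_i\ge\frac12[f(1)+f(-1)]-f(0)$.
For $|\theta|\le1$, we have $\omega_\theta\le2\omega$, so
\begin{align}
f''(\theta)&=\int_0^\infty\Tr\big[(\Delta(\omega_\theta+u)^{-1})^2\big]\,du\ge\frac\chi2,\\
\chi&:=\sum_{x,y}|\Delta_{xy}|^2\,\frac{\ln s_x-\ln s_y}{s_x-s_y}.
\end{align}
Thus $\chi\le4w_i$.
Write $\xi=|\ln(s_x/s_y)|$.
The $(x,y)$ term in Eq.~\eqref{eq:cs} is $\xi\coth(\xi/4)\le\xi+4$ times the corresponding term of $\chi$.
The terms with $\xi\le2\lambda$ therefore sum to at most $24\lambda w_i$.
For the others, use $\Theta=\omega^{-1/2}\Delta\,\omega^{-1/2}$, which has operator norm at most $1$.
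Each such term equals
\begin{equation}
|\Theta_{xy}|^2\frac{\xi^2\max(s_x,s_y)}{(e^{\xi/2}-1)^2}\le4\delta\,|\Theta_{xy}|^2(s_x+s_y),
\end{equation}
and together they contribute at most $8\delta\Tr\omega\Theta^2\le8\delta$.
The sum in Eq.~\eqref{eq:cs} is thus at most $24\lambda(w_i+\delta)$.

Next we bound the commutator.
Let $\omega'=2^{-|B|}\mathbb I_B\otimes\rho_{\bar A\setminus B}$, which commutes with $h$.
In the state $\omega'$, the operator $h$ is a weighted sum of independent random signs, so $\Tr\omega'e^{h^2/4g^2}\le\sqrt2$.
We use the variational inequality $\Tr\omega O\le\mathcal D(\omega\|\omega')+\ln\Tr\omega'e^O$.
Applied on $B$ alone, it gives
\begin{equation}
\big\|[h,\sqrt\omega]\big\|_2^2\le4\Tr\omega h^2\le16g^2(\nu(B)+1),
\end{equation}
which proves Eq.~\eqref{eq:far}.

For Eq.~\eqref{eq:near}, we cut the spectrum of the coupling, a device also used in Ref.~\cite{ShouFrob}.
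Write $h=h_<+h_>$, where $h_>$ is the part with $h^2>8\lambda g^2$.
The order-$1/2$ R\'enyi divergence is at most $\mathcal D$, so $\|\sqrt\omega-\sqrt{\omega'}\|_2^2\le w(B|A)$.
Since $h_<$ commutes with $\omega'$,
\begin{equation}
\big\|[h_<,\sqrt\omega]\big\|_2^2\le32\lambda g^2w(B|A).
\end{equation}
Also, $\Tr\omega'e^{h_>^2/8g^2}\le1+\sqrt2\,\delta$, so the variational inequality gives
\begin{equation}
\big\|[h_>,\sqrt\omega]\big\|_2^2\le4\Tr\omega h_>^2\le32g^2\big(w(B|A)+\sqrt2\,\delta\big).
\end{equation}
Combining these two bounds with Eq.~\eqref{eq:cs} completes the proof.
\end{proof}

Set $\delta=N^{-3}$ and $\lambda=3\ln N$.
Applying Eq.~\eqref{eq:near} to one pair at a time shows that, for any $A$,
\begin{equation}\label{eq:crude}
\text{a pair $i,j$ contributes at most $C\lambda r_{ij}^{-\alpha}$ to $|\dot w(A)|$.}
\end{equation}
To do better, we group the pairs by scale.
Fix a power of two $b\le N$.
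For $\ell=1,2,4,\dots,b$, the \emph{cubes of scale $\ell$} are the nonempty sets $\Lambda\cap(\ell x+[0,2\ell)^D)$, indexed by $x\in\mathbb Z^D$.
There are at most $\lambda$ scales, and the cubes of each scale fall into $2^D$ families of disjoint cubes.
We assign each pair with $\ell/2<r_{ij}\le\ell$ to one cube of scale $\ell$ that contains it.
Pairs with $r_{ij}>b$ are called \emph{far}.

A cube $Q$ contributes to $\dot w(A)$ only if it is \emph{cut}, meaning that it meets both $A$ and $\bar A$.
Apply Eq.~\eqref{eq:near} to each $i\in A\cap Q$ and each of the nine Pauli types, with $g\le C\ell^{D/2-\alpha}$.
By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:sub}, the total contribution of $Q$ obeys
\begin{equation}\label{eq:cube}
|\Gamma_Q|\le\gamma_\ell\big[w(A\cup Q)-w(A\setminus Q)+2|Q|\delta\big],
\end{equation}
where $\gamma_\ell=C\lambda\ell^{D-\alpha}$.
Note that $\ell\gamma_\ell\le C\lambda b^{1-\beta}$.

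We compensate for this flux by letting the region grow at random.
Fix a site $o$ and set $\phi_0(y)=|y-o|$.
Each cube $Q$ of scale $\ell$ carries an independent Poisson clock of rate $\gamma_\ell$.
When it rings, we update
\begin{equation}\label{eq:update}
\phi(y)\leftarrow\min\Big\{\phi(y),\ \min_{x\in Q}\phi(x)+\mathrm{dist}(y,Q)\Big\}.
\end{equation}
The resulting function $\phi_s$ is nonnegative, $1$-Lipschitz, and nonincreasing in the time $s$.
Let $u$ be an independent exponential variable of mean $b$, and put $A_s=\{y:\phi_s(y)\le u\}$.
This set absorbs every ringing cube that it meets.

\begin{lemma}\label{lem:grow}
If $a\ge4\lambda^2b$ and $T\le c\,b^\beta/\lambda^{D+1}$ with $c$ sufficiently small, then $A_T\subset\mathcal N(o,a)$ except with probability $2\lambda\delta$.
\end{lemma}

\begin{proof}
We have $u\le a/4$ except with probability $\delta$.
Suppose that $\phi_T(y)\le a/4$ for some $y$ with $|y-o|>a$.
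Unwinding Eq.~\eqref{eq:update} gives a path from $o$ to $y$ with two kinds of steps.
Some lie inside ringing cubes, taken in the order of their rings, and the others have total length at most $a/4$.
Consider the steps that begin before the path has reached length $a$.
Those inside cubes have total length at least $3a/4$.
Hence, for some scale $\ell$, there are at least $j=\lceil a/(4\lambda\ell)\rceil\ge\lambda$ of them.

Starting from $\lfloor o/\ell\rfloor$, the indices of the first $j$ such cubes move a total distance of at most $a/\ell+2j\le6\lambda j$.
The number of index sequences with this property is at most
\begin{equation}
e^{6j}\Big(\sum_{x\in\mathbb Z^D}e^{-|x|/\lambda}\Big)^j\le(C\lambda^D)^j .
\end{equation}
A given sequence rings in order with probability at most $(\gamma_\ell T)^j/j!$.
The probability for scale $\ell$ is therefore at most $(C\lambda^{D+1}\ell\gamma_\ell T/a)^j\le e^{-j}\le\delta$.
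A union bound over the scales finishes the proof.
\end{proof}

These estimates combine into a light cone for purity.

\begin{theorem}\label{thm:low}
Let $\alpha>D$ and let $\Lambda\subset\mathbb Z^D$ be any set of $N$ sites.
Suppose that a set $\Omega$ of $m\ge1$ qubits starts in an arbitrary joint state, and that all other qubits are independent and maximally mixed.
If $w(\{o\})\ge1/8$ at time $T$ for $n\ge1$ sites $o\notin\Omega$, then
\begin{equation}\label{eq:low}
T\ge c\,\frac{(n/m)^{\beta/D}}{(\ln N)^{D+3}}.
\end{equation}
In particular, Eq.~\eqref{eq:low} holds with $m=k+1$ for every fanout protocol with $n$ targets, $k$ clean ancillas, and error at most $1/4$.
\end{theorem}

\begin{proof}
Initially $w(A)\le2|A\cap\Omega|\ln2$, and $\nu(\Lambda)\le m$ at all times.
We may assume that $\rho$ has full rank.
Indeed, mixing in a little of the maximally mixed state preserves these bounds by convexity and keeps $w(\{o\})\ge1/9$ at time $T$.

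Let $a=\lfloor c_1(n/m)^{1/D}\rfloor$ for a small constant $c_1$.
By Eq.~\eqref{eq:crude}, $T\ge c/\lambda$, which proves the claim if $a<4\lambda^2$.
Otherwise, choose $b$ with $4\lambda^2b\le a<8\lambda^2b$.
It suffices to rule out
\begin{equation}\label{eq:assume}
T\le c_2\,b^\beta/\lambda^{D+1}
\end{equation}
for a small constant $c_2$.
Since $N\ge(a/c_1)^D$, we may also assume that $N$ is large.

For each of the $n$ sites $o$, we run the growth process forward and the quantum state backward:
\begin{equation}
\Psi(s)=\Ex\,w\big(A_s;\rho(T-s)\big),\qquad\Psi(0)\ge\tfrac19 .
\end{equation}
The derivative $\Psi'$ is the expected gain from rings minus $\Ex\,\dot w(A_s)$.

\emph{Cubes.}
Write $A=A_s$.
The clock of a cut cube $Q$ increases $w(A)$ at a rate of at least $\gamma_\ell[w(A\cup Q)-w(A)]$.
This cancels the corresponding part of Eq.~\eqref{eq:cube} and leaves $\gamma_\ell[w(A)-w(A\setminus Q)+2|Q|\delta]$.
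Since $\phi_s$ is $1$-Lipschitz, no cut cube of scale $\ell$ meets $A^-=\{y:\phi_s(y)\le u-2\ell\}$.
Equation~\eqref{eq:sub} then gives
\begin{equation}
\sum_{Q\text{ cut, scale }\ell}\big[w(A)-w(A\setminus Q)\big]\le2^D\big[w(A)-w(A^-)\big].
\end{equation}
The exponential distribution is memoryless, so $\Ex\,w(A^-)=e^{-2\ell/b}\Psi$.
Summing over scales, the cubes and their clocks together contribute at least $-\kappa\Psi-C\lambda^2N\delta$ to $\Psi'$, where
\begin{equation}
\kappa=\frac Cb\sum_\ell\ell\gamma_\ell\le C\lambda^2b^{-\beta}.
\end{equation}

\emph{Far pairs.}
Suppose that $A\subset\mathcal N(o,a)$.
For each $i\in A$, group the far couplings into shells $R<r_{ij}\le2R$ with $R=b,2b,4b,\dots$, and apply Eq.~\eqref{eq:far} with $g\le CR^{D/2-\alpha}$.
By Eq.~\eqref{eq:sub}, $\sum_{i\in A}\sqrt{w_i+\delta}\le Ca^{D/2}(1+w(A))$.
The far pairs thus contribute at most $f_o(s)(1+w(A))$ to $|\dot w(A)|$, where
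\begin{equation}
f_o=C\sqrt{\lambda a^D}\sum_RR^{D/2-\alpha}\sqrt{1+\nu\big(\mathcal N(o,a+2R)\big)}
\end{equation}
is evaluated in $\rho(T-s)$ and does not depend on the growth process.
By Lemma~\ref{lem:grow} and Eq.~\eqref{eq:crude}, the event $A\not\subset\mathcal N(o,a)$ adds at most $C\lambda^2N\delta$ in expectation.

We have shown that $\Psi'\ge-(\kappa+f_o+C\lambda^2N\delta)(1+\Psi)$.
Integrating, and using $T\le N$, gives
\begin{equation}\label{eq:gron}
\ln\tfrac{10}9\le\Psi(T)+\kappa T+\int_0^Tf_o\,ds+\frac{C\lambda^2}N .
\end{equation}

\emph{Averaging over $o$.}
Balls of integer radius $r$ split into $(2r+1)^D$ families of disjoint balls.
By superadditivity, the average of $\nu(\mathcal N(o,r))$ over our $n$ sites is at most $(2r+1)^Dm/n\le C(r/a)^D$, at every time.
By concavity of the square root, the average of $f_o$ is at most
\begin{equation}
C\sqrt\lambda\sum_RR^{D-\alpha}\Big(1+\frac aR\Big)^{D/2}\le C\lambda^{D+1/2}\,b^{-\beta}.
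\end{equation}
Finally, $\Psi(T)$ refers to the initial state, so $\Psi(T)\le2|\Omega\cap\mathcal N(o,a)|+4m\lambda\delta$ by Lemma~\ref{lem:grow}.
Its average is at most $Cc_1^D+C\lambda/N$.
Under Eq.~\eqref{eq:assume}, the averaged right-hand side of Eq.~\eqref{eq:gron} is therefore at most $C(c_1^D+c_2+\lambda^2/N)$.
This is a contradiction for small $c_1$ and $c_2$, and Eq.~\eqref{eq:low} follows.

For fanout, let $\Omega$ consist of the ancillas and the control, with the control in $\ket+$.
The ideal gate maps $X_0$ to $X_0X_1\cdots X_n$, so this product has expectation at least $1/2$ in the actual output.
Replacing any target $o$ by a maximally mixed qubit makes the expectation zero.
Pinsker's inequality and Eq.~\eqref{eq:relent} give $w(\{o\})\ge1/8$.
\end{proof}

The proof does not require the ancillas to be unentangled at the start or restored at the end.
It also allows polynomially many additional ancillas in unknown states.
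Theorems~\ref{thm:up} and~\ref{thm:low} together prove Eq.~\eqref{eq:main}.
For every $D<\alpha\le2D$, they also show that time $N^{o(1)}$ is attainable exactly when $k=N^{1-o(1)}$.

\sect{Conclusions and Outlook}We have found the exponent of the time--ancilla tradeoff for fanout when $D<\alpha\le D+1$, and shown that $\alpha=D$ is the largest decay exponent at which subpolynomial time is possible without ancillas.
Dipolar interactions ($\alpha=3$) illustrate both results.
In three dimensions, the $n$ ancillas of Ref.~\cite{Guo} can be removed entirely at a subpolynomial cost in time.
In two dimensions, the optimal time is $\sqrt{N/(k+1)}$ up to subpolynomial factors, and no arrangement of the ancillas improves on it.

Our protocol is approximate, and its polylogarithmic overheads are far too large for present experiments.
When $k=\Theta(N)$, the exact broadcast of Ref.~\cite{TranGHZ} remains faster by a subpolynomial factor for $\alpha\le 2D$.
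For $\alpha<D$, we have not tried to reach the vanishing times of Refs.~\cite{Yin,ShouGHZ}.

We have not determined the full tradeoff for $\alpha>D+1$.
There, Theorem~\ref{thm:low} shows that nearest-neighbor circuits are essentially optimal when $k=N^{o(1)}$, but for larger $k$ the bounds of Refs.~\cite{TranLR,Robust} can be stronger.
The protocol can also be improved in this range.
Starting Eq.~\eqref{eq:rec} from nearest-neighbor fanout on blocks of side $\ell_1\ge\ell_c$ gives time $N^{o(1)}(\ell_1+\ell_1^{\alpha-2D}\ell_c^D)$ for $D+1<\alpha\le2D$.
Optimizing $\ell_1$ yields $N^{o(1)}\min\{L,[N/(k+1)]^{1/(2D+1-\alpha)}\}$.
Closing the remaining gap appears to require a bound that follows both the purity and the faster signal that it carries.

\begin{thebibliography}{99}
\bibitem{Hoyer} P. H{\o}yer and R. \v{S}palek, Theory Comput. \textbf{1}, 81 (2005).
\bibitem{Rosenbaum} D. J. Rosenbaum, in \emph{Proc. TQC} (2013), p. 294.
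\bibitem{Guo} A. Y. Guo \emph{et al.}, Phys. Rev. Research \textbf{4}, L042016 (2022); arXiv:2007.00662.
\bibitem{Eldredge} Z. Eldredge \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 170503 (2017).
\bibitem{TranGHZ} M. C. Tran, A. Y. Guo, A. Deshpande, A. Lucas, and A. V. Gorshkov, Phys. Rev. X \textbf{11}, 031016 (2021).
\bibitem{Yin} C. Yin, \emph{Fast quantum computation with all-to-all Hamiltonians}, arXiv:2509.25345.
\bibitem{ShouGHZ} L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, \emph{Fast GHZ encoding with $1-o(1)$ fidelity}, arXiv:2608.26241.
\bibitem{TranLR} M. C. Tran \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 160401 (2021).
\bibitem{Hierarchy} M. C. Tran \emph{et al.}, Phys. Rev. X \textbf{10}, 031009 (2020).
\bibitem{ChenLucas} C.-F. Chen and A. Lucas, Phys. Rev. A \textbf{104}, 062420 (2021).
\bibitem{ShouFrob} L. Shou, A. Le, T. Upadhyaya, T. C. Mooney, and A. V. Gorshkov, \emph{Optimal Frobenius light cones for power-law systems in any dimension}, arXiv:2611.18829.
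\bibitem{Robust} T. Upadhyaya, Y. Hong, T. C. Mooney, and A. V. Gorshkov, \emph{Robustness-runtime tradeoff for quantum state transfer}, arXiv:2602.22312.
\bibitem{Thermal} T. Upadhyaya, T. C. Mooney, Y. Hong, and A. V. Gorshkov, \emph{Thermal throttling of quantum state transfer}, arXiv:2608.19315.
\bibitem{YLC} T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. \textbf{113}, 210501 (2014).
\bibitem{QSVT} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, in \emph{Proc. STOC} (2019), p. 193.
\bibitem{Indyk} P. Indyk, in \emph{Proc. STOC} (2007), p. 615.
\bibitem{FHS} O. Fawzi, P. Hayden, and P. Sen, J. ACM \textbf{60}, 44 (2013).
\bibitem{Trevisan} L. Trevisan, J. ACM \textbf{48}, 860 (2001).
\bibitem{RRV} R. Raz, O. Reingold, and S. Vadhan, J. Comput. Syst. Sci. \textbf{65}, 97 (2002).
\bibitem{Fang} M. Fang, S. Fenner, F. Green, S. Homer, and Y. Zhang, Quantum Inf. Comput. \textbf{6}, 46 (2006).
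\bibitem{Shift} C. Yin, A. Lucas, and D. T. Stephen, \emph{Frobenius light cone and the shift unitary}, arXiv:2402.07990.
\bibitem{SIE} K. Van Acoleyen, M. Mari\"en, and F. Verstraete, Phys. Rev. Lett. \textbf{111}, 170501 (2013).
\end{thebibliography}

\end{document}
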